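\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\renewcommand\P{{\mathbf P}}
\newcommand\eps{{\varepsilon}}
\newcommand\CM{{\mathcal M}}
\newcommand\PM{\operatorname{pm}}
\newcommand\HC{\operatorname{hc}}
\newcommand\haf{\operatorname{haf}}
\newcommand\per{\operatorname{per}}
\newcommand\Pf{\operatorname{Pf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Anti-concentration for perfect matchings]{Random graphs: Exponential anti-concentration for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

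\begin{abstract}
We study the probability that the number of perfect matchings of a random graph takes a given value. For $G(n,p)$ with $n$ even and $C\log n/n\le p\le 1/2$, we show that the largest such probability is $\exp(-\Theta(np))$. This follows from a Littlewood--Offord theorem for sums over matchings with arbitrary coefficients, which bounds every point probability by the failure probability of a percolation problem. We give applications to hafnians and Pfaffians, to directed Hamilton cycles, and to permanents with a sparse pattern.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a random graph on an even number $n$ of vertices, and let $\PM(G)$ be its number of perfect matchings. Our subject is the largest atom
$$Q(Z):=\sup_{z\in\C}\P(Z=z)$$
of $Z=\PM(G)$ and of related polynomials of high degree. We call a complex random variable $\xi$ \emph{$p$-balanced} if $Q(\xi)\le 1-p$. There will be three models, each containing the previous one.

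\vskip2mm

{\it Random graphs.} In $G(n,p)$ each pair of vertices is an edge with probability $p$, independently. For $p\le 1/2$ the edge indicators are $p$-balanced.

\vskip2mm

{\it Hafnians of random symmetric matrices.} Let $A_n=(\xi_{ij})$ be symmetric, with independent $p$-balanced entries above the diagonal. Its hafnian is
$$\haf(A_n):=\sum_M\prod_{\{i,j\}\in M}\xi_{ij},$$
where $M$ runs over the perfect matchings of $\{1,\dots,n\}$. The hafnian of the adjacency matrix of $G$ is $\PM(G)$.

\vskip2mm

{\it Matching sums.} Let $(V,E)$ be a finite $k$-uniform hypergraph with $k\ge2$ and $V\ne\emptyset$. A matching is a possibly empty set of disjoint edges, and it is perfect if it covers $V$. A \emph{matching sum} is a polynomial
$$F(x)=\sum_{M\text{ a matching}}c_M\prod_{e\in M}x_e,\qquad c_M\in\C .$$
We write $\CM(F)$ for the set of \emph{perfect} matchings $M$ with $c_M\neq0$. We evaluate $F$ at independent $p$-balanced variables $\xi=(\xi_e)_{e\in E}$, which need not be identically distributed or have any moments.

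\vskip2mm

The global distribution of $\PM(G(n,p))$ is well understood. Janson \cite{Jan} showed that it is asymptotically log-normal for fixed $p$, and in particular its atoms tend to zero. For the number of copies of a \emph{fixed} connected graph one has much finer information on the atoms \cite{FKS,SS}. For general polynomials of bounded degree, the optimal extension of the Erd\H{o}s--Littlewood--Offord inequality \cite{Erd} was recently obtained by Grebennikov \cite{Gre}. The bounds in these works decay polynomially. The number of perfect matchings has degree $n/2$, and its only evident large atom is at zero, where an isolated vertex contributes $(1-p)^{n-1}$.

\begin{question}\label{question}
Is $Q(\PM(G(n,p)))$ exponentially small in $np$? More generally, can one bound $Q(F(\xi))$ from the support $\CM(F)$ alone?
\end{question}

Most earlier work concerns the determinant and the permanent of an $n\times n$ matrix with independent entries. These are two special matching sums on the complete bipartite graph. Kahn, Koml\'os and Szemer\'edi \cite{KKS} proved that a random sign matrix is singular with exponentially small probability, and Bourgain, Vu and Wood \cite{BVW} treated general entries. Their proofs rest on linear algebra. For the permanent, Tao and Vu \cite{TVper} obtained a bound $n^{-c}$. The result closest to ours is due to Hunter, Kwan and Sauermann \cite{HKS}, who proved that
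\begin{equation}\label{eqn:HKS}
Q(\per)\le \exp(-c_pn)
\end{equation}
for real $p$-balanced entries and some $c_p>0$. They combine a relative anti-concentration inequality with a recursion on permanents of submatrices, and they propose extending their ideas to symmetric matrices.

In the symmetric setting, Kwan and Sauermann \cite{KS} proved a polynomial bound for the permanent, and Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} proved the first exponential bound for singularity. Small ball estimates for hafnians with gaussian entries appear in \cite{Pant,Zhao}. We know of no super-polynomial bound in the literature for the hafnian of a discrete random matrix, even for the adjacency matrix of $G(n,1/2)$.

We answer both parts of Question \ref{question} affirmatively. As in \cite{HKS}, the analytic input is a relative inequality of Hal\'asz type. We use it to replace the random variables by indeterminates, one vertex at a time. Once this is done no cancellation is possible, so the values of the coefficients play no role.

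\section{Main results}

Throughout, $c$ and $C$ denote positive absolute constants. Our first result determines the order of the exponent for random graphs.

\begin{theorem}[Perfect matchings in random graphs]\label{theorem:Gnp}
For every even $n\geq2$ and every $0<p\le1/2$,
$$(1-p)^{n-1}\le Q\big(\PM(G(n,p))\big)\le 2n^2\exp(-cpn).$$
In particular, $Q(\PM(G(n,p)))=\exp(-\Theta(pn))$ for $C\log n/n\le p\le 1/2$.
\end{theorem}

The lower limit on $p$ is optimal up to the value of $C$, because isolated vertices are typical below $(1-\eps)\log n/n$. For $p>1/2$ the upper bound holds with $1-p$ in place of $p$.

Next we allow arbitrary coefficients and sparse underlying graphs. All we need is a quantitative form of Hall's condition. We write $e_H(A,B)$ for the number of edges of $H$ between $A$ and $B$.

\begin{definition}
Let $0<\delta\le1$ and $\Delta\ge1$. A bipartite graph $H$ with parts $I,J$ of size $m$ is \emph{$(\delta,\Delta)$-robust} if its degrees are at most $\Delta$ and
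$$e_H(A,B)\ge\delta\Delta\min(|A|,|B|)$$
whenever $A\subset I$, $B\subset J$ and $|A|+|B|=m+1$.
\end{definition}

For instance, $K_{m,m}$ is $(1/2,m)$-robust.

\begin{theorem}[Arbitrary coefficients]\label{theorem:robust}
Let $F$ be a matching sum on a graph with $n$ vertices. Suppose that the graph has a spanning $(\delta,\Delta)$-robust bipartite subgraph $H$ all of whose perfect matchings belong to $\CM(F)$. Then, for independent $p$-balanced variables $\xi_e$,
$$Q(F(\xi))\le 2n^2\exp(-c\delta^7p\Delta).$$
\end{theorem}

With $H$ complete bipartite, this recovers \eqref{eqn:HKS} for large $n$, with $c_p$ proportional to $p$. It also shows that the bound survives when each permutation is given an arbitrary nonzero weight.

The method also applies to proper subfamilies of the perfect matchings. Let $D(n,p)$ be the random digraph in which each ordered pair of distinct vertices is an arc with probability $p$, independently. Let $\HC$ denote the number of directed Hamilton cycles.

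\begin{theorem}[Hamilton cycles in random digraphs]\label{theorem:HC}
For $0<p\le1/2$,
$$Q\big(\HC(D(n,p))\big)=O\big(n^2\exp(-cpn)\big).$$
\end{theorem}

All three theorems come from one comparison inequality. Given a hypergraph $(V,E)$ and $q,\theta\in[0,1]$, define a random set of edges $\Gamma(q,\theta)$ as follows. Choose a set $W\subset V$ by including each vertex independently with probability $\theta$. Discard the edges contained in $W$. Keep each remaining edge independently with probability $q$.

\begin{theorem}[Comparison with percolation]\label{theorem:comparison}
Let $F$ be a matching sum on a $k$-uniform hypergraph, and let the $\xi_e$ be independent and $p$-balanced. For $0<\theta<1$ put $q:=(\theta^3/500)^kp$. Then
$$Q(F(\xi))\le\P\big(\Gamma(q,\theta)\text{ contains no member of }\CM(F)\big).$$
\end{theorem}

There is no error term, and no dependence on the degree or on the number of variables. The theorem has a simple converse. If the $\xi_e$ are Bernoulli variables of mean $p\le 1/2$ and only perfect matchings occur in $F$, then
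$$Q(F(\xi))\ge\P\big(\Gamma(p,0)\text{ contains no member of }\CM(F)\big).$$
So the whole effect of cancellation is accounted for by lowering $p$ by a constant factor and deleting the edges inside a small random set.

\begin{remark}
Our proof needs the polynomial to be affine in the variables at each vertex. The permanent of a symmetric matrix and the number of undirected Hamilton cycles are quadratic in these variables, and we prove nothing about them. Thus we carry out the extension proposed in \cite{HKS} for the hafnian, but not for the symmetric permanent. We also do not address Vu's conjecture, recalled in \cite{HKS}, that the permanent of a random sign matrix vanishes with super-exponentially small probability.
\end{remark}

\section{Applications}

\subsection{Hafnians and Pfaffians}
These are matching sums on $K_n$ in which every perfect matching has coefficient $\pm1$. Theorem \ref{theorem:robust} with $H=K_{n/2,n/2}$ gives the following.

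\begin{corollary}
Let $n$ be even. Let $A_n$ be symmetric and $S_n$ be skew-symmetric, each with independent $p$-balanced entries above the diagonal. Then $Q(\haf A_n)$ and $Q(\Pf S_n)$ are at most $2n^2\exp(-cpn)$. The same bound holds for the probability that $S_n$ is singular.
\end{corollary}

\subsection{Random subgraphs of dense graphs}
Let $G_p$ be obtained from a fixed graph $G$ by keeping each edge independently with probability $p\le1/2$.

\begin{corollary}
Fix $\eps>0$ and let $n$ be even and sufficiently large. If $G$ has $n$ vertices and minimum degree at least $(1/2+\eps)n$, then
$$Q(\PM(G_p))\le 2n^2\exp(-c\eps^7pn).$$
\end{corollary}

\begin{proof}
Split the vertices at random into two parts of size $m=n/2$. By Hoeffding's inequality, there is a split for which the bipartite graph $H$ of crossing edges has minimum degree at least $(1+\eps)m/2$. Let $A,B$ lie in different parts, with $|A|+|B|=m+1$ and $|A|\le|B|$. Then $B$ misses fewer than $m/2$ vertices of its part, so each vertex of $A$ has at least $\eps m/2$ neighbors in $B$. Hence $H$ is $(\eps/2,m)$-robust, and Theorem \ref{theorem:robust} applies.
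\end{proof}

\subsection{Sparse perturbations of a fixed matrix}
Let $H$ be a $d$-regular bipartite graph with parts of size $m$, whose biadjacency matrix has second singular value at most $(1-\gamma)d$ for some $\gamma>0$. Let $X$ be an $m\times m$ matrix with independent $p$-balanced entries on the edges of $H$ and zeros elsewhere.

\begin{corollary}
For every deterministic complex $m\times m$ matrix $T$, both $Q(\per(T+X))$ and $Q(\det(T+X))$ are at most $8m^2\exp(-c\gamma^7pd)$.
\end{corollary}

\begin{proof}
Both polynomials are matching sums on $H$, and each perfect matching has coefficient $\pm1$. Let $|A|=a$ and $|B|=b$ with $a+b=m+1$. Since $m-a<b$ and $m-b<a$, the expander mixing lemma gives
$$e_H(A,B)\ge\frac{dab}{m}-\frac{(1-\gamma)d}{m}\sqrt{ab(m-a)(m-b)}\ge\frac{\gamma dab}{m}\ge\frac{\gamma d}{2}\min(a,b).$$
So $H$ is $(\gamma/2,d)$-robust.
\end{proof}

\subsection{Factors of the matching polynomial}
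The matching polynomial of $G$ is $\alpha_G(z):=\sum_M(-1)^{|M|}z^{n-2|M|}$, summed over all matchings of $G$. The union bound in the next proof follows O'Rourke and Wood \cite{OW}.

\begin{corollary}
Let $n$ be even and $G=G(n,1/2)$. With probability $1-O(e^{-cn})$, every irreducible factor of $\alpha_G$ over $\QQ$ has degree at least $c\sqrt{n/\log n}$.
\end{corollary}

\begin{proof}
For fixed $z\in\C$, the value $\alpha_G(z)$ is a matching sum in which every perfect matching has coefficient $(-1)^{n/2}$. By Theorem \ref{theorem:robust} it vanishes with probability $O(e^{-c'n})$, for an absolute constant $c'>0$.

There are at most $n^{2j}$ matchings of size $j$, so all roots of $\alpha_G$ satisfy $|z|\le2n$. A monic integer polynomial of degree at most $r$ with all its roots in this disk has coefficients bounded by $(4n)^r$. There are $\exp(O(r^2\log n))$ such polynomials. Choose one root of each and take the union bound.
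\end{proof}

\section{Proof strategy}\label{section:strategy}

A matching sum in independent indeterminates is nonzero as soon as one of its monomials is present. This is the observation behind the Tutte matrix \cite{Tut}. We would therefore like to trade our random variables for indeterminates.

The tool for this is the following inequality for linear forms. It is a version of the comparison between a random sum and a lazier one, which goes back to Hal\'asz \cite{Hal} and is central to \cite{KKS,TVdet,HKS}.

\begin{lemma}[Relative anti-concentration]\label{lemma:relative}
Let $0<\theta<1$ and $\mu:=\theta^3/500$. Let $\eps_1,\dots,\eps_N$ be uniform signs and $\chi_1,\dots,\chi_N$ be Bernoulli variables of mean $\mu$, all independent. Then for any elements $w_1,\dots,w_N,x$ of a vector space over $\QQ$,
$$\P\Big(\sum_i\eps_iw_i=x\Big)\le(1-\theta)\,\P\big(\chi_iw_i=0\text{ for all }i\big)+\theta\,\P\Big(\sum_i\chi_i\eps_iw_i=0\Big).$$
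\end{lemma}

The point of this formulation is that the weights on the right add up to one, and that the first event says that $\sum_i\chi_it_iw_i=0$ for indeterminates $t_i$. The right-hand side is thus the probability that a homogeneous linear form vanishes at a new random vector. To obtain that vector, one thins the coordinates and then, with probability $1-\theta$, turns all the survivors into indeterminates.

We make this replacement at every vertex in turn, in the manner of Lindeberg. A single replacement leaves the variables numerical with probability $\theta$, and the vertices where this happens form the set $W$. However, each edge is treated once for each of its vertices. At the end, a surviving edge is numerical only if it lies inside $W$. This gives Theorem \ref{theorem:comparison}. For the other theorems it remains to find a perfect matching or a Hamilton cycle in a random graph with a small hole.

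\subsection{Notation}
Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We use Chernoff's bound in the form
\begin{equation}\label{eqn:chernoff}
\P(S\ge2\nu)\le e^{-\nu/3},
\end{equation}
valid for a binomial variable $S$ of mean at most $\nu$.

Theorem \ref{theorem:comparison} is proved in Section \ref{section:comparison}. We deduce Theorems \ref{theorem:robust} and \ref{theorem:Gnp} in Section \ref{section:robust}, and Theorem \ref{theorem:HC} in Section \ref{section:HC}. Lemma \ref{lemma:relative} is proved in Appendix \ref{section:relative}.

\section{Comparison with percolation: proof of Theorem \ref{theorem:comparison}}\label{section:comparison}

Put $\mu:=\theta^3/500$. Subtracting a constant from $F$ does not change $\CM(F)$, so it suffices to bound $\P(F(\xi)=0)$.

\subsection{Random signs}
Let $\eps=(\eps_e)_{e\in E}$ be independent uniform signs. We first prove that every matching sum $F$ satisfies
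\begin{equation}\label{eqn:signs}
\P(F(\eps)=0)\le\P\big(\Gamma(\mu^k,\theta)\text{ contains no member of }\CM(F)\big).
\end{equation}

Label the vertices $1,\dots,n$. Let $W$ contain each vertex with probability $\theta$. For each edge $e$ and each $v\in e$, let $\chi_{v,e}$ be a Bernoulli variable of mean $\mu$. All these choices are independent of each other and of $\eps$. Let $t=(t_e)_{e\in E}$ be indeterminates. For $0\le j\le n$ define random elements of the ring $\C[t]$ by
$$z^{(j)}_e:=\Big(\prod_{v\in e,\ v\le j}\chi_{v,e}\Big)\cdot
\begin{cases}t_e&\text{if $e$ contains a vertex $v\le j$ with $v\notin W$,}\\ \eps_e&\text{otherwise.}\end{cases}$$
Let $F_j$ be the sum of those terms of $F$ whose matching covers all of $1,\dots,j$, and set
$$\pi_j:=\P\big(F_j(z^{(j)})=0\text{ in }\C[t]\big).$$
Thus $\pi_0=\P(F(\eps)=0)$.

\begin{lemma}\label{lemma:step}
For $1\le j\le n$ we have $\pi_{j-1}\le\pi_j$.
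\end{lemma}

\begin{proof}
A matching has at most one edge containing $j$. Hence
$$F_{j-1}(x)=R_0(x)+\sum_{e\ni j}x_eR_e(x),\qquad F_j(x)=\sum_{e\ni j}x_eR_e(x),$$
where $R_0$ and the $R_e$ involve only variables $x_f$ with $j\notin f$.

Condition on all the random choices except the signs $\eps_e$ with $e\ni j$, the variables $\chi_{j,e}$, and whether $j\in W$. For $j\notin f$ we have $z^{(j-1)}_f=z^{(j)}_f$, and this value is now fixed. Therefore
$$w_0:=R_0(z^{(j-1)}),\qquad w_e:=R_e(z^{(j-1)})=R_e(z^{(j)})$$
are fixed elements of $\C[t]$. They do not involve any $t_e$ with $e\ni j$.

The conditioning also divides the edges containing $j$ into three classes: a class $S$ on which $z_e^{(j-1)}=t_e$, a class $U$ on which $z^{(j-1)}_e=\eps_e$, and the rest, on which $z^{(j-1)}_e=z_e^{(j)}=0$. We have
$$F_{j-1}(z^{(j-1)})=w_0+\sum_{e\in S}t_ew_e+\sum_{e\in U}\eps_ew_e .$$
If $w_e\ne0$ for some $e\in S$, then the coefficient of $t_e$ in this polynomial is nonzero. Its conditional probability of vanishing is then zero, and there is nothing to prove.

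So assume that $w_e=0$ for all $e\in S$. The conditional probability that $F_{j-1}(z^{(j-1)})=0$ is
\begin{equation}\label{eqn:before}
\P\Big(\sum_{e\in U}\eps_ew_e=-w_0\Big).
\end{equation}
On the other hand,
$$F_j(z^{(j)})=\begin{cases}\sum_{e\in U}\chi_{j,e}t_ew_e&\text{if }j\notin W,\\[1mm] \sum_{e\in U}\chi_{j,e}\eps_ew_e&\text{if }j\in W.\end{cases}$$
The first sum vanishes exactly when every $\chi_{j,e}w_e$ does. So the conditional probability that $F_j(z^{(j)})=0$ is
\begin{equation}\label{eqn:after}
(1-\theta)\,\P\big(\chi_{j,e}w_e=0\text{ for all }e\in U\big)+\theta\,\P\Big(\sum_{e\in U}\chi_{j,e}\eps_ew_e=0\Big).
\end{equation}
By Lemma \ref{lemma:relative} in the vector space $\C[t]$, the quantity \eqref{eqn:before} is at most \eqref{eqn:after}. Averaging over the conditioning proves the lemma.
\end{proof}

It remains to bound $\pi_n$. Let
$$\Gamma:=\{e\in E:\ e\not\subset W\text{ and }\chi_{v,e}=1\text{ for all }v\in e\}.$$
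This set has the law of $\Gamma(\mu^k,\theta)$. We have $z^{(n)}_e=t_e$ for $e\in\Gamma$, and $z_e^{(n)}\in\{0,\pm1\}$ otherwise. Only perfect matchings occur in $F_n$, and a perfect matching $M'$ contributes a scalar multiple of $\prod_{e\in M'\cap\Gamma}t_e$ to $F_n(z^{(n)})$.

Suppose that $\Gamma$ contains some $M\in\CM(F)$. If $M'\cap\Gamma=M$ then $M'\supset M$, and so $M'=M$. The coefficient of $\prod_{e\in M}t_e$ in $F_n(z^{(n)})$ is therefore $c_M\neq0$. Hence $\pi_n$ is at most the right-hand side of \eqref{eqn:signs}. Since $\pi_0\le\pi_n$ by Lemma \ref{lemma:step}, we obtain \eqref{eqn:signs}.

\subsection{General distributions}
Let $\xi',\xi''$ be independent copies of $\xi$, independent of $\eps$, and put
$$a_e:=\frac{\xi'_e+\xi''_e}{2},\qquad b_e:=\frac{\xi'_e-\xi''_e}{2}.$$
Then $(a_e+b_e\eps_e)_{e\in E}$ has the law of $\xi$. Since $\P(\xi'_e=\xi''_e)\le Q(\xi_e)\le1-p$, the set $E_0:=\{e:b_e\ne0\}$ contains each edge independently with probability at least $p$.

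Condition on $\xi',\xi''$, and consider $\widetilde F(x):=F((a_e+b_ex_e)_{e\in E})$. A subset of a matching is a matching, so $\widetilde F$ is a matching sum. A perfect matching $M$ lies in no other matching, so its coefficient in $\widetilde F$ is $c_M\prod_{e\in M}b_e$. Thus
$$\CM(\widetilde F)=\{M\in\CM(F):M\subset E_0\}.$$
Applying \eqref{eqn:signs} to $\widetilde F$ and averaging, we get
$$\P(F(\xi)=0)\le\P\big(E_0\cap\Gamma(\mu^k,\theta)\text{ contains no member of }\CM(F)\big),$$
where $E_0$ and $\Gamma(\mu^k,\theta)$ are independent. Their intersection can be coupled so as to contain a copy of $\Gamma(\mu^kp,\theta)$. Theorem \ref{theorem:comparison} follows. \qed

\section{Robust graphs: proof of Theorems \ref{theorem:robust} and \ref{theorem:Gnp}}\label{section:robust}

Write $n=2m$, and apply Theorem \ref{theorem:comparison} with
$$k=2,\qquad\theta=\delta/4,\qquad q=(\delta^3/32000)^2p .$$
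It suffices to bound the probability that $H\cap\Gamma(q,\theta)$ has no perfect matching.

The number of $H$-neighbors of a given vertex that lie in $W$ is binomial, with mean at most $\delta\Delta/4$. By \eqref{eqn:chernoff}, outside an event of probability $ne^{-\delta\Delta/12}$, every vertex has at most $\delta\Delta/2$ such neighbors. Fix $W$ with this property, and let $H'$ be $H$ with the edges inside $W$ removed. Counting the removed edges from the smaller of the two sets, we find that
\begin{equation}\label{eqn:hall}
e_{H'}(A,B)\ge\tfrac12\delta\Delta\min(|A|,|B|)\qquad\text{whenever }|A|+|B|=m+1 .
\end{equation}

Suppose that $H\cap\Gamma(q,\theta)$ has no perfect matching. By Hall's theorem, it has no edge between some $A\subset I$ and $B\subset J$ with $|A|+|B|=m+1$. The number of such pairs with $\min(|A|,|B|)=a$ is at most $2\binom ma\binom m{a-1}\le2m^{2a}$. By \eqref{eqn:hall}, each of them spans no edge with probability at most $\exp(-q\delta\Delta a/2)$. So the conditional probability of failure is at most
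$$\min\Big(1,\ 2\sum_{a\ge1}r^a\Big)\le4r,\qquad r:=m^2\exp(-q\delta\Delta/2).$$
Altogether,
$$Q(F(\xi))\le ne^{-\delta\Delta/12}+n^2e^{-q\delta\Delta/2}\le2n^2\exp(-10^{-10}\delta^7p\Delta).$$
This proves Theorem \ref{theorem:robust}.

For the upper bound in Theorem \ref{theorem:Gnp}, let $F$ be the hafnian, let the $\xi_e$ be the edge indicators, and take $H=K_{m,m}$. For the lower bound, note that a given vertex is isolated with probability $(1-p)^{n-1}\ge e^{-2pn}$, in which case there is no perfect matching. \qed

\section{Random digraphs: proof of Theorem \ref{theorem:HC}}\label{section:HC}

We use two known results. McDiarmid \cite{McD} proved that $D(N,q)$ is at least as likely to be Hamiltonian as $G(N,q)$. Alon and Krivelevich \cite{AK} proved that, for every $q=q(N)$, the probability that $G(N,q)$ is not Hamiltonian is $1+o(1)$ times the probability that it has a vertex of degree less than two. Together they give, uniformly in $q\le1/2$,
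\begin{equation}\label{eqn:ham}
\P(D(N,q)\text{ is not Hamiltonian})=O(N^2e^{-qN}).
\end{equation}

We may assume that $n$ is large. Take two copies $v^+,v^-$ of each vertex, and identify the arc $u\to v$ with the edge $\{u^+,v^-\}$. Directed Hamilton cycles become perfect matchings, so $\HC$ is a matching sum. Apply Theorem \ref{theorem:comparison} with $k=2$ and $\theta=1/8$, so that $q$ is a fixed multiple of $p$. Put
$$A:=\{v:v^+\in W\},\qquad B:=\{v:v^-\in W\}.$$
Then $\Gamma(q,\theta)$ is a copy of $D(n,q)$ from which the arcs from $A$ to $B$ have been deleted. We must bound the probability that it is not Hamiltonian.

By \eqref{eqn:chernoff} we have $|A|,|B|\le n/4$, except with probability $2e^{-n/24}$. Fix such $A$ and $B$. For each $u\in A$ in turn, expose the arcs leaving $u$, and choose one whose head $u'$ lies outside $A\cup B$ and has not been chosen before. There are at least $n/4$ candidates for $u'$ at each step. So this procedure fails with probability at most $ne^{-qn/4}$.

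If it succeeds, the chosen arcs are vertex-disjoint. Contract each chosen arc $u\to u'$ to a single vertex, which inherits the arcs entering $u$ and the arcs leaving $u'$, and ignore loops. Each possible arc of the contracted digraph corresponds to a different original arc with tail outside $A$. Such arcs have been neither deleted nor exposed. The contracted digraph is therefore distributed as $D(N,q)$ with $N=n-|A|\ge3n/4$.

A Hamilton cycle of the contracted digraph expands to one of $\Gamma(q,\theta)$. By \eqref{eqn:ham},
$$Q\big(\HC(D(n,p))\big)\le2e^{-n/24}+ne^{-qn/4}+O(n^2e^{-3qn/4}),$$
which is the required bound. \qed

\appendix

\section{Proof of Lemma \ref{lemma:relative}}\label{section:relative}

We follow the level set argument of Hal\'asz \cite{Hal}, as used in \cite{KKS,TVdet}. Discard the $w_i$ that are zero, and let $s$ be the number that remain.

If $s=0$, the right-hand side of the lemma equals $1$. If $1\le s\le1/(2\mu)$, the left-hand side is at most $1/2$, while both probabilities on the right are at least $(1-\mu)^s\ge1/2$. So we may assume $s>1/(2\mu)$. In this case we prove that
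\begin{equation}\label{eqn:goal}
\P\Big(\sum_i\eps_iw_i=x\Big)\le\theta P_0,\qquad P_0:=\P\Big(\sum_i\chi_i\eps_iw_i=0\Big).
\end{equation}
Put $L:=\lceil2/\theta\rceil\le3/\theta$. Then
\begin{equation}\label{eqn:parameters}
\mu\le\frac1{16L^3},\qquad s>8L^3 .
\end{equation}

Choose a $\QQ$-linear functional on the span of $x$ and the $w_i$ that is nonzero on each of the finitely many nonzero vectors $\sum_ia_iw_i$ with $a_i\in\{0,\pm1\}$. Applying it leaves $P_0$ unchanged and cannot decrease the left-hand side of \eqref{eqn:goal}. After scaling, we may thus assume that $x$ is an integer and that the $w_i$ are nonzero integers.

On $\R/\Z$ define
$$h(y):=\sum_{i=1}^s\sin^2(\pi w_iy),\qquad\text{so that}\qquad\int h=\frac s2 .$$
Fourier inversion and the inequality $|\cos u|\le\exp(-\frac12\sin^2u)$ give
\begin{equation}\label{eqn:upper}
\P\Big(\sum_i\eps_iw_i=x\Big)\le\int\prod_i|\cos(2\pi w_iy)|\,dy=\int\prod_i|\cos(\pi w_iy)|\,dy\le\int e^{-h/2}.
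\end{equation}
Since $1-u\ge e^{-2u}$ for $0\le u\le1/2$, we also have
$$P_0=\int\prod_i\big(1-2\mu\sin^2(\pi w_iy)\big)\,dy\ge\int e^{-4\mu h}.$$
By \eqref{eqn:parameters} and Jensen's inequality, it follows that
\begin{equation}\label{eqn:lower}
P_0\ge\int e^{-h/(2L^2)}\qquad\text{and}\qquad P_0\ge e^{-2\mu s}\ge e^{-s/(8L^2)} .
\end{equation}

For $\lambda\ge0$ let $T_\lambda:=\{y:h(y)\le\lambda\}$, a compact set containing $0$. The function $\sqrt h$ is subadditive, so the $L$-fold sumset of $T_\lambda$ lies in $T_{L^2\lambda}$. The sum theorem on the circle \cite{Mac} states that $|X+Y|\ge\min(1,|X|+|Y|)$ for nonempty compact $X,Y\subset\R/\Z$, where $|\cdot|$ is Lebesgue measure. Hence
$$|T_{L^2\lambda}|\ge\min(1,L|T_\lambda|).$$
If $\lambda<s/(2L^2)$, then $|T_{L^2\lambda}|<1$, because $h$ has mean $s/2$. For these $\lambda$ we conclude that $|T_\lambda|\le|T_{L^2\lambda}|/L$. Therefore
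\begin{align*}
\int e^{-h/2}=\frac12\int_0^\infty e^{-\lambda/2}|T_\lambda|\,d\lambda
&\le\frac1{2L}\int_0^\infty e^{-\lambda/2}|T_{L^2\lambda}|\,d\lambda+e^{-s/(4L^2)}\\
&=\frac1L\int e^{-h/(2L^2)}+e^{-s/(4L^2)}.
\end{align*}
By \eqref{eqn:lower} and \eqref{eqn:parameters}, the last expression is at most
$$\Big(\frac1L+e^{-s/(8L^2)}\Big)P_0\le\Big(\frac1L+e^{-L}\Big)P_0\le\frac2LP_0\le\theta P_0 .$$
Together with \eqref{eqn:upper}, this proves \eqref{eqn:goal} and the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AK} Y. Alon and M. Krivelevich, {\it Random graph's Hamiltonicity is strongly tied to its minimum degree}, Electron. J. Combin. 27 (2020), P1.30.

\bibitem{BVW} J. Bourgain, V. Vu and P. M. Wood, {\it On the singularity probability of discrete random matrices}, J. Funct. Anal. 258 (2010), 559--603.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, {\it The singularity probability of a random symmetric matrix is exponentially small}, J. Amer. Math. Soc. 38 (2025), 179--224.

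\bibitem{Erd} P. Erd\H{o}s, {\it On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FKS} J. Fox, M. Kwan and L. Sauermann, {\it Anticoncentration for subgraph counts in random graphs}, Ann. Probab. 49 (2021); arXiv:1905.12749.

\bibitem{Gre} A. Grebennikov, {\it Optimal bound for the polynomial Littlewood--Offord problem}, arXiv:2610.08708.

\bibitem{Hal} G. Hal\'asz, {\it Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann, {\it Exponential anticoncentration of the permanent}, arXiv:2509.22577.

\bibitem{Jan} S. Janson, {\it The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph}, Combin. Probab. Comput. 3 (1994), 97--126.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, {\it On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

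\bibitem{KS} M. Kwan and L. Sauermann, {\it On the permanent of a random symmetric matrix}, Selecta Math. 28 (2022); arXiv:2010.08922.

\bibitem{Mac} A. M. Macbeath, {\it On measure of sum sets II. The sum-theorem for the torus}, Proc. Cambridge Philos. Soc. 49 (1953), 40--43.

\bibitem{McD} C. McDiarmid, {\it Clutter percolation and random graphs}, Math. Programming Stud. 13 (1980), 17--25.

\bibitem{OW} S. O'Rourke and P. M. Wood, {\it Low-degree factors of random polynomials}, J. Theoret. Probab. 32 (2019).

\bibitem{Pant} P. Pant, {\it Anticoncentration of complex Gaussian hafnians}, arXiv:2609.35019.

\bibitem{SS} A. Sah and M. Sawhney, {\it Local limit theorems for subgraph counts}, J. London Math. Soc. 105 (2022).

\bibitem{TVdet} T. Tao and V. Vu, {\it On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006), 1--23.

\bibitem{TVper} T. Tao and V. Vu, {\it On the permanent of random Bernoulli matrices}, Adv. Math. 220 (2009), 657--669.

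\bibitem{Tut} W. T. Tutte, {\it The factorization of linear graphs}, J. London Math. Soc. 22 (1947), 107--111.

\bibitem{Zhao} H. Zhao, {\it Shifted anticoncentration for real Gram hafnians and symmetric Gaussian hafnians}, arXiv:2609.06526.

\end{thebibliography}

\end{document}
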